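\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cO}{\mathcal O}
\begin{document}

\title{Conversion of tensor into scalar gravitational-wave polarizations in the Palatini formalism of GBD theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves in the Palatini generalized Brans-Dicke (GBD) theory, with curvature term $\phi f(\tilde R)$, are studied on curved vacuum backgrounds. The theory has three oscillations rather than the four reported earlier, and they do not decouple at high frequency. If $f''\neq0$, a pure tensor wave of frequency $\lambda$ emits a scalar wave where its rays graze a level surface of $\phi$. The emitted wave has breathing and longitudinal polarization, and its strain relative to the incident wave \emph{grows} as $\lambda^{1/3}$. We obtain the coefficient in closed form, with an error bound, for exact solutions of the linearized equations. A matching upper bound for arbitrary perturbations shows that the exponent $1/3$ is optimal when the grazing is non-degenerate. For analytic $f$ with a Minkowski vacuum, the effect occurs outside every static spherical body with scalar charge unless $f$ is linear, although the post-Newtonian exterior metric does not involve $f''$. In Horndeski theories of k-essence type the same derivation gives a relative amplitude $\lambda^{-2/3}$, which an expansion in integer powers of the frequency cannot reproduce.
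\end{abstract}

\maketitle

\section{Introduction}

The polarization of gravitational waves (GWs) distinguishes theories of gravity. General Relativity has two tensor modes, a general metric theory may have six \cite{ELL}, and the Brans-Dicke (BD) theory adds a breathing mode to the tensor pair. To use this test one must know both which modes exist and whether they keep their identity as they propagate.

Lu, Li, Guo, Zhuang and Zhao \cite{Lu} introduced the Palatini formalism of the generalized Brans-Dicke (GBD) theory. Its gravitational action is
\begin{equation}
\frac12\int d^4x\sqrt{-g}\Big[\phi f(\tilde R)-\frac{\omega}{\phi}g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\Big],
\end{equation}
where $\tilde R$ is built from an independent connection, and matter couples to $g_{\mu\nu}$. Linearizing about flat space with constant $\phi$, they reported three polarizations carried by four oscillations: the two tensor modes, and breathing oscillations of both $\phi$ and $F=f'(\tilde R)$. They also found the parametrized post-Newtonian (PPN) parameter $\gamma=(2\omega-F_0)/(2\omega+F_0)$.

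Polarizations on flat backgrounds have since been classified for wide families of theories \cite{Dong,Schumacher,Zhu}, and the PPN limit of Palatini scalar-tensor gravity is treated in Ref.~\cite{Karam}. On curved backgrounds, the mixing of scalar and tensor waves has been studied mainly in Horndeski theories \cite{Garoffolo,Ezquiaga}. The closest work is by Dalang, Fleury and Lombriser \cite{Dalang}. For theories with luminal tensor waves, they found that the interaction is negligible if the scalar is luminal or nearly so, and argued that phase incoherence suppresses it if the scalar is subluminal. Kubota, Arai and Mukohyama \cite{Kubota} set up the geometrical-optics expansion for a timelike scalar gradient. Menadeo and Zumalac\'arregui \cite{Menadeo} computed the first correction in the inverse frequency for BD lenses, where the two speeds are equal.

Outside a static body the scalar gradient is spacelike. The two speeds then differ in general, but agree at the point where a ray is tangent to a level surface of $\phi$. We call this a \emph{grazing point}, and we solve the propagation problem through it. The results are as follows.

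(1) The Palatini-GBD theory has three oscillations. The second breathing oscillation of Ref.~\cite{Lu} has zero amplitude.

(2) For $f''\ne0$, a pure tensor wave of frequency $\lambda$ emits at a grazing point a scalar wave of relative strain proportional to $\lambda^{1/3}$. The coefficient is given by Eqs.~(\ref{a}) and (\ref{main}). At high enough frequency the scalar polarization therefore dominates the outgoing signal.

(3) The exponent is optimal: the physical metric loses exactly one third of a derivative under linear evolution.

(4) For analytic $f$, the amplification is absent outside static bodies with scalar charge if and only if $f$ is linear.

Result (1) follows from the known equivalence between Palatini theories with a scalar and k-essence \cite{Afonso,Enckell}. To our knowledge, results (2)--(4) are new. Fractional powers at tangential level crossings are known for one-dimensional semiclassical systems \cite{Assal,Higuchi}, and the mechanism here is of that type. We borrow the idea of a uniform Airy-type ansatz from the theory of caustics \cite{Ludwig}, and the upper bound uses a smoothing estimate in the sense of Kato \cite{Kato}.

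Sections II and III give the field equations and their linearization. Section IV identifies the polarization modes. Section V derives the conversion formula and Section VI the upper bound. Section VII treats static sources and the PPN parameter, and Section VIII concludes.

\section{Field equations in the Palatini-GBD theory}

We take $f$ smooth and $\omega\neq0$, and work where $\phi>0$, $F>0$ and $F^2-2ff''\neq0$. The last condition holds near a Minkowski vacuum, where $f=0$. Put $\sigma=\ln\phi$, $v_\mu=\partial_\mu\sigma$ and $X=g^{\mu\nu}v_\mu v_\nu$. The vacuum equations are \cite{Lu}
\begin{equation}
F\tilde R_{\mu\nu}=\omega v_\mu v_\nu+\tfrac12(f-\omega X)g_{\mu\nu},\qquad
2\omega\Box_g\phi=-\phi(f-\omega X),\label{orig}
\end{equation}
and the connection is the Levi-Civita connection of $h_{\mu\nu}=\phi Fg_{\mu\nu}$. From now on $\nabla$, $\Box$, $R_{\mu\nu}$, dot products and index positions refer to $h_{\mu\nu}$.

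With $Y=v\cdot v=X/(\phi F)$, the trace of the first equation is
\begin{equation}
\omega e^\sigma Y=\frac{2f}{F}-\tilde R.\label{trace}
\end{equation}
The right side has derivative $1-2ff''/F^2\ne0$. Hence $\tilde R$ and $F$ are locally smooth functions of $e^\sigma Y$. Define
\begin{equation}
K(\sigma,Y)=-\frac{\omega Y}{F}-\frac{F\tilde R-f}{\phi F^2}.
\end{equation}
By Eq.~(\ref{trace}) this expression is stationary in $\tilde R$, so $K_Y=-\omega/F$ and $K_\sigma=(F\tilde R-f)/(\phi F^2)$. Using $f-\omega X=F\tilde R-f$ and $\Box_g\phi=(\phi F)^2\nabla_\mu(v^\mu/F)$, we find that Eqs.~(\ref{orig}) are equivalent to
\begin{equation}
R_{\mu\nu}=-K_Yv_\mu v_\nu+\tfrac12(YK_Y-K)h_{\mu\nu},\qquad
\nabla_\mu(K_Yv^\mu)=\tfrac12K_\sigma.\label{EF}
\end{equation}
These are the equations of the k-essence Lagrangian $R+K$, which has two tensor degrees of freedom and one scalar.

We shall need the coefficient $\kappa$ and the inverse acoustic metric \cite{BMV},
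\begin{equation}
\kappa=\frac{K_{YY}}{K_Y}=-\partial_Y\ln F=-\frac{\omega\phi Ff''}{F^2-2ff''},\qquad
\G^{\mu\nu}=h^{\mu\nu}+2\kappa v^\mu v^\nu.\label{kappa}
\end{equation}
We write $\G(k,p)=\G^{\mu\nu}k_\mu p_\nu$. Backgrounds are assumed smooth, with $1+2\kappa Y>0$, so that $\G$ is Lorentzian. Note that $\kappa\neq0$ exactly when $f''\ne0$.

\section{Linearized field equations on a curved background}

Let $b_{\mu\nu}=\delta h_{\mu\nu}$, $\chi=\delta\sigma$ and $b_{vv}=b_{\mu\nu}v^\mu v^\nu$. Since $\delta Y=2v\cdot\nabla\chi-b_{vv}$, we have
\begin{equation}
\frac{\delta F}{F}=-\kappa(2v\cdot\nabla\chi-b_{vv}+Y\chi),\qquad
\delta g_{\mu\nu}=\frac{b_{\mu\nu}}{\phi F}+w\,g_{\mu\nu},\qquad
w=-\chi-\frac{\delta F}{F}.\label{w}
\end{equation}
For $\kappa v_\mu\neq0$, the strain felt by matter thus contains a derivative of $\chi$.

On the background of Ref.~\cite{Lu} we have $v_\mu=0$, so $\delta F=0$ in vacuum. The equation $\Box\,\delta F=0$ obtained there holds, but only its zero solution is allowed. The apparent evolution equation for $\phi F$, Eq.~(14) of Ref.~\cite{Lu}, reduces to the algebraic trace equation when Eq.~(11) of that paper is substituted into it.

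On a general background put $H_\nu=\nabla^\mu b_{\mu\nu}-\frac12\nabla_\nu b^\mu{}_\mu$. Linearizing Eqs.~(\ref{EF}) gives
\begin{align}
\Box b_{\mu\nu}-N_{\mu\nu}{}^\rho\nabla_\rho\chi+\cdots&=2\nabla_{(\mu}H_{\nu)},\label{L1}\\
P\chi-\kappa v^\mu v^\nu v^\rho\nabla_\rho b_{\mu\nu}+\cdots&=v\cdot H,\label{L2}
\end{align}
where
\begin{equation}
P\chi=K_Y^{-1}\nabla_\mu(K_Y\G^{\mu\nu}\nabla_\nu\chi).
\end{equation}
The dots are linear in the undifferentiated fields $b$ and $\chi$. The smooth background tensor $N$ comes from varying $v_\mu$ in the first of Eqs.~(\ref{EF}), and its form will not matter. In Eq.~(\ref{L2}) two terms $K_{\sigma Y}v\cdot\nabla\chi$ have cancelled.

We call Eqs.~(\ref{L1}) and (\ref{L2}) with zero right sides the \emph{reduced equations}. Their principal part is diagonal and consists of wave operators. If $t$ is a time function for both $h$ and $\G$, they therefore obey the standard existence theorem and energy estimate \cite{CB}. The $H^s\times H^{s-1}$ Sobolev norm of the Cauchy data at time $t$ is bounded by a constant times its initial value plus the time integral of the $H^{s-1}$ norm of any source.

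For a solution of the reduced equations, the Bianchi identity gives
\begin{equation}
\Box H_\nu+R_\nu{}^\mu H_\mu=-2K_Y(v\cdot H)v_\nu.\label{gauge}
\end{equation}
If $H_\nu=0$ and the linearized Einstein constraints hold at $t=0$, then also $\partial_tH_\nu=0$ there. In that case $H_\nu$ vanishes throughout, and the full linearized equations hold.

\section{Gravitational-wave polarizations on a curved background}

Insert $b_{\mu\nu}=A_{\mu\nu}e^{i\lambda S}$ and $\chi=(i\lambda)^{-1}Be^{i\lambda S}$, with $\lambda$ large, and put
\begin{equation}
k_\mu=\partial_\mu S,\qquad q=v\cdot k,\qquad
\mathcal H_\nu=k^\mu A_{\mu\nu}-\tfrac12k_\nu A^\mu{}_\mu .
\end{equation}
The leading terms of Eqs.~(\ref{w})--(\ref{L2}) are
\begin{equation}
k^2A_{\mu\nu}=2k_{(\mu}\mathcal H_{\nu)},\qquad
(k^2+2\kappa q^2)B-\kappa qA_{vv}=v\cdot\mathcal H,\qquad
w=\kappa(2qB-A_{vv})e^{i\lambda S}.
\end{equation}

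If $k^2\neq0$, then $A_{\mu\nu}$ is pure gauge. Removing it leaves one scalar mode, with $\G(k,k)=0$ and $\delta g_{\mu\nu}=wg_{\mu\nu}$. Let an observer see this mode moving along $z$ with frequency $\varpi$ and phase speed $c_s$. The tidal tensor of $g_{\mu\nu}$, which governs geodesic deviation, is at leading order
\begin{equation}
\delta R_{i0j0}=-\tfrac12(\delta g_{ij,00}+\delta g_{00,ij})
=\tfrac12\varpi^2w\,\mathrm{diag}(1,\,1,\,1-c_s^{-2}).\label{tidal}
\end{equation}
This is the familiar mixture of breathing and longitudinal polarization for a non-luminal scalar \cite{Schumacher}.

If $k^2=0$, then $\mathcal H_\nu=0$, and up to gauge $A_{\mu\nu}$ is a combination of the $+$ and $\times$ modes. For $\kappa q=0$ the amplitude $B$ is free, and describes the scalar mode, which is then luminal. For $\kappa q\neq0$ we obtain
\begin{equation}
B=\frac{A_{vv}}{2q},\qquad w=0,\label{dress}
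\end{equation}
so the wave is purely tensorial in the physical metric.

There are three oscillations in every case. However, Eq.~(\ref{dress}) diverges at $q=0$, where the light cone and the acoustic cone touch. Geometrical optics cannot carry a tensor wave through such a point.

\section{Conversion of polarizations at a grazing point}

Let $S$ be a real phase with $k^2=0$. Let $x_0$ be a point where
\begin{equation}
q=0,\qquad Y>0,\qquad\kappa\neq0,\qquad
\eta\equiv k^\mu k^\nu\nabla_\mu v_\nu\neq0.\label{hyp}
\end{equation}
Since $k\cdot\nabla q=\eta$, the set $\Sigma=\{q=0\}$ is a hypersurface near $x_0$, and the rays cross it transversally. Complex conjugation reverses the sign of $S$, so we may take $\kappa k^\mu$ future directed. The incident amplitude is transverse and traceless, and obeys
\begin{equation}
2k\cdot\nabla A_{\mu\nu}+(\Box S)A_{\mu\nu}=0.\label{A}
\end{equation}

\subsection{The scalar phase and amplitude}

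On $\Sigma$ we have $\G^{\mu\nu}k_\nu=k^\mu$. The method of characteristics therefore gives, near $x_0$, a unique phase $\Theta$ with
\begin{equation}
p=d\Theta,\qquad\G(p,p)=0,\qquad\Theta|_\Sigma=S,\qquad p|_\Sigma=k.
\end{equation}
The difference of the two phases satisfies
\begin{equation}
\G\big(k+p,\,d(S-\Theta)\big)=\G(k,k)=2\kappa q^2.\label{diff}
\end{equation}
The derivative of $q$ along $\G^{\mu\nu}(k+p)_\nu$ equals $2\eta$ on $\Sigma$. Integrating Eq.~(\ref{diff}) with $q$ as parameter shows that $S-\Theta$ is $q^3$ times a smooth function equal to $\kappa/(3\eta)$ on $\Sigma$. Hence there are smooth functions $\zeta$ and $m\neq0$ with
\begin{equation}
S-\Theta=\tfrac13\zeta^3,\qquad q=m\zeta,\qquad
m|_\Sigma=(\eta/\kappa)^{1/3},\qquad\G(k+p,d\zeta)=2\kappa m^2,\label{zeta}
\end{equation}
where cube roots are real. On $\Sigma$ the last relation reads $k\cdot\nabla\zeta=\kappa m^2$. Thus, near $x_0$, $\zeta$ increases to the future along both families of rays, and $(k+p)\cdot\nabla\zeta\ne0$.

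Define the scalar amplitude $a$ by transport along the acoustic rays:
\begin{equation}
2\G(p,da)+aP\Theta=0,\qquad
a|_\Sigma=\frac{A_{vv}}{2m}=\frac12\Big(\frac{\kappa}{\eta}\Big)^{1/3}A_{vv}.\label{a}
\end{equation}

Choose $t$ with $\nabla t$ timelike and orthogonal to $v$ at $x_0$. It is locally a time function for both metrics. Let $\mathcal U$ be a small truncated cone with $x_0$ in its interior, whose base is a ball in $t=0$ and whose side is spacelike for both metrics. We take $A$ supported in a narrow tube around the ray through $x_0$. The supports of $A$ and $a$ then meet the base only where $\zeta<0$. None of these choices depends on $\lambda$.

\subsection{An approximate solution}

We write $Z=\cO(\lambda^r)$ if $\|\partial^nZ\|_{L^2}\le c_n\lambda^{r+n}$ for every $n\ge0$ and $\lambda\ge1$. The norm is taken over $\mathcal U$, or over a stated part of it. Introduce
\begin{equation}
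u(\zeta)=e^{-i\lambda\zeta^3/3}\int_{-\infty}^\zeta y\,e^{i\lambda y^3/3}dy,\qquad
I(\zeta)=\int_{-1}^\zeta u(y)\,dy.
\end{equation}
Then $\lambda^{2/3}u$ is a smooth function of $z=\lambda^{1/3}\zeta$ alone. Integration by parts gives
\begin{equation}
\lambda^{2/3}u=\frac1{iz}+O(z^{-4})+
\begin{cases}0,&z\to-\infty,\\ ic_*e^{-iz^3/3},&z\to+\infty,\end{cases}\label{uasy}
\end{equation}
and the expansion may be differentiated. The constant is
\begin{equation}
c_*=2\int_0^\infty y\sin(y^3/3)\,dy=3^{1/6}\,\Gamma(2/3).
\end{equation}
It follows that $|u|\le c\lambda^{-2/3}$. Integrating Eq.~(\ref{uasy}) also gives $|\lambda I|\le c(1+|\ln|\zeta||)$, which is square integrable on $\mathcal U$. Moreover,
\begin{equation}
\nabla(e^{i\lambda S}u)=e^{i\lambda S}(i\lambda p\,u+\zeta\nabla\zeta),\qquad
\nabla(e^{i\lambda S}I)=e^{i\lambda S}(i\lambda k\,I+u\nabla\zeta).\label{der}
\end{equation}
By iteration, $e^{i\lambda S}$, $e^{i\lambda S}u$ and $\lambda e^{i\lambda S}I$ are all $\cO(1)$.

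Now set
\begin{align}
\hat\chi&=e^{i\lambda S}\Big(au+\frac{a_1}{i\lambda}\Big),&
a_1&=\frac1\zeta\Big(\frac{A_{vv}}{2m}-a\Big),\label{ans1}\\
\hat b_{\mu\nu}&=e^{i\lambda S}(A_{\mu\nu}+C_{\mu\nu}I),&
C_{\mu\nu}&=\frac{aN_{\mu\nu}{}^\rho p_\rho}{(k+p)\cdot\nabla\zeta}.\label{ans2}
\end{align}
The initial value in Eq.~(\ref{a}) is exactly the condition for $a_1$ to be smooth.

For the scalar equation, Eq.~(\ref{der}) gives
\begin{equation}
\begin{split}
P\hat\chi=e^{i\lambda S}\Big\{&-\lambda^2\G(p,p)au+i\lambda u\big[2\G(p,da)+aP\Theta\big]\\
&+i\lambda a\zeta\,\G(k+p,d\zeta)+i\lambda a_1\G(k,k)\Big\}+\cO(1).
\end{split}
\end{equation}
The first line vanishes. By Eq.~(\ref{zeta}), the two terms in the second line add up to
\begin{equation}
2i\lambda\kappa m^2\zeta(a+\zeta a_1)=i\lambda\kappa qA_{vv}.
\end{equation}
Hence $P\hat\chi=\kappa v^\mu v^\nu v^\rho\nabla_\rho\hat b_{\mu\nu}+\cO(1)$. For the tensor equation, $k^2=0$ and Eqs.~(\ref{A}) and (\ref{der}) give
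\begin{equation}
\Box\hat b_{\mu\nu}=i\lambda e^{i\lambda S}u\,C_{\mu\nu}\,(k+p)\cdot\nabla\zeta+\cO(1)
=N_{\mu\nu}{}^\rho\nabla_\rho\hat\chi+\cO(1).
\end{equation}
Thus $(\hat b,\hat\chi)$ satisfies both reduced equations with residual $\cO(1)$.

\subsection{The exact solution}

We next correct the initial data so that the constraints hold exactly. Say that a term has \emph{type $\lambda^r$} if it is $\lambda^re^{i\lambda S}$ times a function that is bounded, with all its derivatives, uniformly in $\lambda$. Near the base of $\mathcal U$, Eq.~(\ref{uasy}) gives
\begin{equation}
\hat b=Ae^{i\lambda S}+(\text{type }\lambda^{-1}),\qquad
\hat\chi=\frac{A_{vv}}{2i\lambda q}e^{i\lambda S}+(\text{type }\lambda^{-2}).\label{in}
\end{equation}
This is the pure tensor mode (\ref{dress}). Since $A$ is transverse and traceless, $H_\nu$ has type $1$, as does the residual. The constraints are therefore violated by terms of type $\lambda$.

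Let $\pi_{ij}$ be the extrinsic curvature of the base minus its trace times $h_{ij}$. Following Ref.~\cite{Corvino}, add to the linearized data
\begin{equation}
\delta h_{ij}=\psi h_{ij},\qquad
\delta\pi_{ij}=D_iV_j+D_jV_i-h_{ij}D^lV_l,
\end{equation}
where $D$ is the spatial covariant derivative. Leave $b_{0\mu}$, $\chi$ and $\partial_t\chi$ unchanged. The constraints become a linear elliptic system for $(\psi,V)$, with principal part $(-2D^2\psi,D^2V_i)$. On a small ball its Dirichlet problem is uniquely solvable, by the Poincar\'e inequality, and the solution gains two Sobolev derivatives.

Because $DS\neq0$, a source of type $\lambda^r$ is solved algebraically by a term of type $\lambda^{r-2}$, up to a new source of type $\lambda^{r-1}$. Two such steps leave a source of type $\lambda^{-1}$. Its Dirichlet solution is $O(\lambda^{n-1})$ in $H^{n+2}$, and hence in $C^n$. Altogether $\partial^n(\psi,V)=O(\lambda^{n-1})$ uniformly. Finally we adjust $\partial_tb_{0\mu}$, which does not enter the constraints, so that $H_\nu=0$ on the base. This is an algebraic correction whose $n$th derivatives are $O(\lambda^n)$.

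Let $(b,\chi)$ solve the reduced equations with the corrected data. By Eq.~(\ref{gauge}) it solves the full linearized equations in $\mathcal U$. The energy estimate, applied to its difference from $(\hat b,\hat\chi)$, gives
\begin{equation}
b-\hat b,\quad\chi-\hat\chi,\quad\nabla(b-\hat b),\quad\nabla(\chi-\hat\chi)\;=\;\cO(1).\label{err}
\end{equation}
Here higher time derivatives are obtained from the equations.

On the base there is a stronger bound, because $\chi-\hat\chi$ has zero Cauchy data. Solving the equations for successive time derivatives gives $\partial^n(b-\hat b)=O(\lambda^{n-1})$ and $\partial^n(\chi-\hat\chi)=O(\lambda^{n-2})$ there, for all spacetime derivatives. Equations (\ref{w}) and (\ref{in}) then give $\partial^nw=O(\lambda^{n-1})$ on the base.

Fix $\zeta_0>0$. By Eqs.~(\ref{uasy}), (\ref{der}) and (\ref{err}), $\nabla\chi=\cO(1)$ for $\zeta\le-\zeta_0$, whereas
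\begin{equation}
\nabla_\mu\chi=\nabla_\mu\big(ic_*\lambda^{-2/3}a\,e^{i\lambda\Theta}\big)+\cO(1)
\qquad(\zeta\ge\zeta_0).\label{out}
\end{equation}
Substitution into Eq.~(\ref{w}) proves our main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (\ref{hyp}), and choose $\mathcal U$ and $A$ as above. For each $\lambda\geq1$ the linearized vacuum equations have an exact solution in $\mathcal U$ with the following properties.}

\emph{(i) It is initially a pure tensor wave. At $t=0$, the $n$th spacetime derivatives of $\phi F\delta g_{\mu\nu}-A_{\mu\nu}e^{i\lambda S}$, $\delta\phi$ and $\delta F$ are uniformly $O(\lambda^{n-1})$, for every $n\ge0$.}

\emph{(ii) Before the grazing surface, for $\zeta\le-\zeta_0$, one has $\delta g_{\mu\nu}=\cO(1)$.}

\emph{(iii) After it, for $\zeta\ge\zeta_0$,}
\begin{equation}
\boxed{\;\delta g_{\mu\nu}=-2\cdot3^{1/6}\,\Gamma(\tfrac23)\;\lambda^{1/3}\,\kappa\,(v\cdot p)\,a\,e^{i\lambda\Theta}\,g_{\mu\nu}+\cO(1),\;}\label{main}
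\end{equation}
\emph{where $a$ is given by Eq.~(\ref{a}).}
\medskip

Since $v\cdot p=m\zeta+O(\zeta^2)$, the leading term is nonzero on every acoustic ray that starts where $A_{vv}\ne0$. Also $p^2=-2\kappa(v\cdot p)^2\neq0$. By Eq.~(\ref{tidal}), the breathing and longitudinal tidal fields are then both of order $\lambda^{7/3}$, while the tensor tidal field is of order $\lambda^2$.

There is no conflict with energy conservation. By Eq.~(\ref{err}) the tensor wave passes through unchanged at leading order, and the scalar takes a fraction of order $\lambda^{-4/3}$ of its energy. The strain is large because $g_{\mu\nu}$ depends on $\nabla\phi$.

The derivation of Eq.~(\ref{out}) used only Eqs.~(\ref{EF}), so it holds for any $K(\sigma,Y)$ with $K_Y\neq0$ that satisfies our hypotheses. If matter couples to $\Omega(\sigma,Y)h_{\mu\nu}$, the explicit factor $\kappa$ in Eq.~(\ref{main}) is replaced by $\partial_Y\ln\Omega$. Horndeski theories $G_4(\phi)R+G_2(\phi,X)$, which include K-mouflage \cite{Kmouflage}, have $\Omega=\Omega(\sigma)$. For them Eq.~(\ref{out}) gives a scalar strain of amplitude $c_*\lambda^{-2/3}|a\,\partial_\sigma\ln\Omega|$. The conversion is then suppressed, as argued in Ref.~\cite{Dalang}, but more slowly than the $\lambda^{-1}$ correction to geometrical optics.

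\section{Upper bound on the conversion}

We now show that no perturbation is amplified by a higher power. Assume that at $x_0$
\begin{equation}
Y>0,\qquad\kappa\ne0,\qquad
k^\mu k^\nu\nabla_\mu v_\nu\neq0\ \text{ for every null }k\neq0\text{ with }v\cdot k=0.\label{hyp2}
\end{equation}
These conditions persist near $x_0$. Write $\|\cdot\|_s$ for the spatial $H^s$ norm. For $s\ge1$ and a smooth solution of the reduced equations, put
\begin{equation}
\mathcal N=\big(\|b\|_s+\|\partial_tb\|_{s-1}+\|\chi\|_{s+2/3}+\|\partial_t\chi\|_{s-1/3}\big)_{t=0}.
\end{equation}

Extend the data and the two wave operators to $\mathbb R^3$, with constant coefficients outside a compact set. Cut off the term $\kappa v^\mu v^\nu v^\rho\nabla_\rho b_{\mu\nu}$ so that it is supported where the metrics are unchanged and (\ref{hyp2}) holds. By finite propagation speed, nothing changes in a small cone $\mathcal U$. The energy estimate bounds $(b,\chi)$ in $H^s$, and their first derivatives in $H^{s-1}$, by $c\mathcal N$. We must gain $2/3$ of a derivative for $\chi$.

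We use the pseudodifferential calculus for the symbol classes $S^r_{2/3,1/3}$ \cite{Taylor}. An operator of order $r$ maps $H^{s}$ to $H^{s-r}$, and successive terms in the expansion of a product or adjoint fall in order by at least $1/3$. All symbols are cut off near $\xi=0$.

\subsection{Removing the coupling away from the grazing directions}

For $k=(\tau,\xi)$, let $\tau_T^\pm(t,x,\xi)$ be the roots of $k^2=0$ and $\tau_S^\pm$ those of $\G(k,k)=0$, with $\tau^+>\tau^-$. With $D_t=-i\partial_t$, set
\begin{equation}
\alpha^\pm=(D_t-\Op\,\tau_T^\mp)b,\qquad
y^\pm=(D_t-\Op\,\tau_S^\mp)\chi,\qquad
\hat q^\pm=\frac{v^0\tau_T^\pm+v^l\xi_l}{|\xi|}.
\end{equation}
Both $\alpha^\pm$ and $(D_t-\Op\,\tau_T^\pm)\alpha^\pm$ are bounded by $c\mathcal N$ in $H^{s-1}$. At the level of principal symbols,
\[
-iv^\mu\partial_\mu b=\frac{|\xi|(\hat q^+\alpha^+-\hat q^-\alpha^-)}{\tau_T^+-\tau_T^-}.
\]
The scalar equation therefore becomes
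\begin{equation}
(D_t-\Op\,\tau_S^i)y^i=\sum_{j=\pm}\Op(E^j\hat q^j)\alpha^j+(L_0y)^i+J^i,\qquad i=\pm.\label{half}
\end{equation}
The $E^j$ are classical symbols of order zero. Here and below, $L_0$ denotes an operator of order zero, and $J$ a term with $\|J\|_{s-1/3}\le c\mathcal N$.

Evaluating $\G(k,k)$ on the light cone gives
\begin{equation}
\G^{00}(\tau_T^j-\tau_S^+)(\tau_T^j-\tau_S^-)=2\kappa|\xi|^2(\hat q^j)^2.\label{roots}
\end{equation}
Where $\hat q^j=0$, the two quadratics have the same $\tau$ derivative at their common root, so $\tau_T^j=\tau_S^j$. Hence $\tau_T^j-\tau_S^i$ never vanishes for $i\neq j$. We remove those terms of Eq.~(\ref{half}) by subtracting $\Op[E^j\hat q^j/(\tau_T^j-\tau_S^i)]\alpha^j$ from $y^i$. This operator has order $-1$, so its errors belong to $J$.

For $i=j$ we drop the labels. By Eq.~(\ref{roots}) there is a non-vanishing symbol $\beta$ of order zero with $\beta(\tau_T-\tau_S)=|\xi|\hat q^2$. Put
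\begin{equation}
z=|\xi|^{1/3}\hat q,\qquad
\mathsf B=E\beta\,|\xi|^{-2/3}\frac{z^3}{1+z^4}\in S^{-2/3}_{2/3,1/3}.
\end{equation}
Then
\begin{equation}
E\hat q-(\tau_T-\tau_S)\mathsf B=E|\xi|^{-1/3}\frac{z}{1+z^4}.\label{rem}
\end{equation}
Let $\tilde y$ be the result of also subtracting $\Op(\mathsf B)\alpha$. Besides (\ref{rem}), its equation contains the symbols $\partial_t\mathsf B$, $\partial_\xi\mathsf B\,\partial_x\tau_T$ and $\partial_\xi\tau_S\,\partial_x\mathsf B$. Modulo order $-2/3$, each of the four is $|\xi|^{-1/3}(1+z^2)^{-1}$ times a symbol of order zero. Call the sum of these factors $E_1$. All other terms have order at most $-2/3$ and belong to $J$.

Let $\rho$ be a cutoff equal to one on the spatial support of $E$, again supported where the metrics are unchanged and (\ref{hyp2}) holds. Define
\begin{equation}
W=\Op\big[\rho\,|\xi|^{1/6}(1+z^2)^{-1/2}\big].
\end{equation}
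The product formula, whose error here has order $-2/3$, gives
\begin{equation}
(D_t-\Op\,\tau_S)\tilde y=W^*\Op(|\xi|^{-2/3}E_1)\,W\alpha+L_0\tilde y+J.\label{normal}
\end{equation}

\subsection{The estimate near the grazing directions}

Let $\tau$ be $\tau_T$ or $\tau_S$, and suppose that $(D_t-\Op\,\tau)Z=J_0+W^*J_1$. We claim that for every $r$
\begin{equation}
\|Z(t)\|_r^2+\int_0^t\|WZ\|_r^2\le
c\Big[\|Z(0)\|_r^2+\int_0^t\big(\|J_0\|_r^2+\|J_1\|_r^2\big)\Big].\label{smooth}
\end{equation}
Conjugation by $(1-\partial_x^2)^{r/2}$ changes $\Op\,\tau$ and $W$ by operators of order at most zero, so it suffices to take $r=0$.

Let a dot denote the derivative along the Hamiltonian flow of $\xi_0-\tau$. For $\tau_T$, at points with $\hat q=0$, the quantity $\dot{\hat q}$ is a nonzero multiple of $k^\mu k^\nu\nabla_\mu v_\nu$. The same holds for $\tau_S$, because $\tau_T-\tau_S$ vanishes there to second order. By (\ref{hyp2}), $\dot{\hat q}^2+\hat q^2\geq 2c_1>0$ on the support of $\rho$.

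The symbol $\mathsf M=\rho^2\dot{\hat q}\arctan z$ has order zero, and
\begin{equation}
\dot{\mathsf M}=\frac{\rho^2|\xi|^{1/3}}{1+z^2}\big(\dot{\hat q}^2+\hat q^2\big)
\qquad\text{modulo order zero}.
\end{equation}
(The added term with $\hat q^2$ has order $-1/3$.) Subtracting $c_1\rho^2|\xi|^{1/3}/(1+z^2)$ from the right side leaves the square of a real symbol of order $1/6$. Therefore
\[
\mathrm{Re}\langle\Op(\dot{\mathsf M})Z,Z\rangle\ge c_1\|WZ\|^2-c\|Z\|^2.
\]
For large $c_2$, the energy $\mathcal E=c_2\|Z\|^2-\mathrm{Re}\langle\Op(\mathsf M)Z,Z\rangle$ is equivalent to $\|Z\|^2$. The commutators of $W$ with $\Op\,\mathsf M$ and with its adjoint are bounded, so
\begin{equation}
\frac{d\mathcal E}{dt}\le-c_1\|WZ\|^2+c\Big[\|Z\|^2+\|J_0\|\|Z\|+\|J_1\|\big(\|WZ\|+\|Z\|\big)\Big].
\end{equation}
Young's and Gr\"onwall's inequalities now give Eq.~(\ref{smooth}).

Apply Eq.~(\ref{smooth}) first to $\alpha$, with $r=s-1$ and $J_1=0$. This gives $\int\|W\alpha\|_{s-1}^2\le c\mathcal N^2$. Apply it next to Eq.~(\ref{normal}), with $r=s-1/3$ and $J_1=\Op(|\xi|^{-2/3}E_1)W\alpha$. Summing over the two signs and using Gr\"onwall's inequality gives $\|\tilde y\|_{s-1/3}\le c\mathcal N$. The same bound follows for $y^\pm$, and hence for all first derivatives of $\chi$. Equation (\ref{w}) then bounds $\delta g$.

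Conversely, since $v$ is spacelike, we may choose the beam of Theorem 1 with $A_{vv}(x_0)\neq0$. For that solution $\mathcal N=O(\lambda^s)$, even if the norms of $\chi$ and $\partial_t\chi$ are raised to $H^{s+1}$ and $H^s$. By Eq.~(\ref{main}) and interpolation of its error term, $\sup_t\|\delta g\|_r\ge c\lambda^{r+1/3}$ for $r\ge0$ and large $\lambda$. We have proved the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (\ref{hyp2}), and let $\mathcal U$ be small. For $s\ge1$, every smooth linearized solution in the gauge $H_\nu=0$ satisfies}
\begin{equation}
\sup_t\|\delta g(t)\|_{s-1/3}\le c\,\mathcal N
\end{equation}
\emph{on the slices of $\mathcal U$. The number $1/3$ on the left cannot be lowered, even if the scalar data are measured in $H^{s+1}\times H^s$, a norm in which the data control the initial $\delta g$ and $\delta F$ in $H^s$.}

\section{Static sources and the PPN parameter}

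It remains to exhibit backgrounds that satisfy our hypotheses. Let $f(0)=0$ and $F_0=f'(0)>0$, so that $K=-\omega Y/F_0+O(Y^2)$ and $K_\sigma=O(Y^2)$. Take
\begin{equation}
h=-e^{2\nu}dt^2+\frac{dr^2}{1-2\mathcal M/r}+r^2d\Omega_2^2,\qquad
Y=\frac{\mathcal Q^2}{r^4}.
\end{equation}
In the variable $x=1/r$, Eqs.~(\ref{EF}) become
\begin{align}
\frac{d\mathcal M}{dx}&=\frac{\mathcal Q^2K}{4Y},&
\frac{d\nu}{dx}&=-\frac{\mathcal M+\frac14x\mathcal Q^2(K/Y-2K_Y)}{1-2\mathcal Mx},\nonumber\\
\frac{d\sigma}{dx}&=\frac{\mathcal Q}{\sqrt{1-2\mathcal Mx}},&
\frac{d(e^\nu K_Y\mathcal Q)}{dx}&=\frac{e^\nu\mathcal Q^2K_\sigma/Y}{2\sqrt{1-2\mathcal Mx}}.
\end{align}
The angular equation follows from the Bianchi identity. This system is regular at $x=0$. It therefore has a unique solution at large $r$ with prescribed limits $(\mathcal M,\mathcal Q,\nu,\phi)\to(M,Q,0,\phi_0)$, where $Q$ is the scalar charge.

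Here $\phi/\phi_0=1+Q/r+O(r^{-2})$ and $F=F_0+O(r^{-4})$. Expanding $g=h/(\phi F)$ in isotropic coordinates gives
\begin{equation}
\gamma=\frac{2M-Q}{2M+Q}.
\end{equation}
The weak-field charge $Q=F_0M/\omega$ reproduces the value of Ref.~\cite{Lu}. For given $M$ and $Q$, the nonlinearity of $f$ first affects the metric at order $r^{-4}$, beyond the PPN terms.

A ray passing the body has $q=0$ at its closest approach $r_0$. For a null vector tangent to $r=r_0$, with unit local energy in the metric $h$,
\begin{equation}
\eta=\Big(1-\frac{2\mathcal M}{r}\Big)\Big(\frac1r-\frac{d\nu}{dr}\Big)\frac{d\sigma}{dr}
=-\frac{Q}{r_0^3}+O(r_0^{-4}).
\end{equation}
Suppose $Q\neq0$. Equation (\ref{trace}) gives $\tilde R\simeq\omega\phi_0Q^2/r^4\ne0$. If $f$ is analytic and not linear, the zeros of $f''$ are isolated, so $\kappa\neq0$ at all large $r$. Then (\ref{hyp2}) holds, and both theorems apply at every sufficiently distant point. If $f$ is linear, then $w=-\chi$, and the energy estimate bounds $\delta g$ with no loss. This proves result (4).

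To express the size of the effect, put $\epsilon=|\kappa|Y$ at $r_0$, and let $A_{\hat r\hat r}$ be the component of the incident wave along the radial direction there. Equations (\ref{a}), (\ref{out}) and (\ref{main}) give the leading amplitudes at a distance $\ell$ past closest approach. For large $r_0$ and small $\ell/r_0$ they are
\begin{equation}
\Big|\frac{\delta\phi}{\phi}\Big|\simeq\frac{c_*}{2}\frac{|Q|}{r_0}\frac{\epsilon^{1/3}}{(\lambda r_0)^{2/3}}|A_{\hat r\hat r}|,\qquad
|w|\simeq c_*\,\epsilon\,(\epsilon\lambda r_0)^{1/3}\frac{\ell}{r_0}|A_{\hat r\hat r}|.
\end{equation}
These formulas require $\lambda\zeta^3\simeq\epsilon\lambda\ell^3/r_0^2\gg1$. For a weakly charged body $\epsilon$ is very small, and this regime begins only at very high frequency.

\section{Conclusions}

The Palatini-GBD theory has two tensor oscillations and one scalar oscillation, because $F$ is fixed algebraically by $\phi$ and its gradient. The same relation puts $\nabla\phi$ into the physical metric. This has no effect on linear waves when $\phi$ is constant, but it changes their high-frequency behavior when the gradient is spacelike.

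A tensor wave that grazes a level surface of $\phi$ emits a breathing and longitudinal wave of relative strain proportional to $\lambda^{1/3}$. We found its coefficient and proved that no perturbation is amplified by a higher power. For analytic $f$, only the linear case avoids the effect outside static bodies with scalar charge. A polarization count made in flat space therefore does not determine the polarization of a wave that has passed such a body.

Both theorems concern linear perturbations in vacuum, in a fixed neighborhood of a non-degenerate grazing point. They do not cover matter interiors or photon spheres, where $\eta=0$. If the action is regarded as an effective theory, the growth applies only below its cutoff. Whether the effect is observable for realistic lenses is left open.

\end{document}
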